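\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\n}{\hat n}
\newcommand{\F}{{\cal F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\begin{document}

\title{ENTANGLEMENT SWAPPING: ENTANGLING ATOMS EXACTLY THROUGH A DAMPED CAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two atoms cross a cavity one after the other, and between the two
passages the field keeps only a fraction $\eta$ of its energy. We show that
heralded entanglement swapping with fidelity exactly one is possible if and
only if $\eta>1/3$. For atoms with $d$ levels the condition is
$\eta>(d-1)/(d+1)$. The impossibility holds for every field state and for local
operations with two-way classical communication. Above the threshold we give
explicit field states of finite energy. For weak damping the probability of
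failure can be made exponentially small in $1/(1-\eta)$, while the accepted runs
contain no error at all.
\end{abstract}

\section{INTRODUCTION}

Entanglement entered physics through the study of systems that separate after
an interaction \cite{epr,schrodinger}. It was understood much later that the
interaction is dispensable \cite{yurke,zukowski}. If $A_1$ is entangled with
$A_2$ and $A_3$ with $A_4$, a Bell measurement on $A_2$ and $A_3$ entangles
$A_1$ with $A_4$. This was observed with photons by Pan \textit{et al}
\cite{pan}.

Guerra and Carvalho \cite{gc} proposed four atomic versions of this experiment.
Atoms $A_2$ and $A_3$ cross a cavity prepared in a coherent state or in a
superposition of the Fock states $\ket0$ and $\ket1$, and the field is then
probed. Their schemes are exact for a lossless cavity. However, the field must
carry information from one atom to the other, and photons lost on the way take
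part of it to the reservoir.

Much is known about this error. For coherent fields, the optimal heralded
protocols with a single type of error reach the fidelity
$[1+(1-P)^{(1-\eta)/\eta}]/2$ at success probability $P$, where $\eta$ is the
transmitted fraction of the energy \cite{azuma}. This is below one for every
$P>0$. With a cat state, the loss can be made to affect only the reliability of
a parity measurement, which is then repeated \cite{sarlette}. Cat and binomial
codes correct the loss of a limited number of photons
\cite{leghtas,michael,albert}. The best performance known to us for one mode is
that of the grid states of Gottesman, Kitaev and Preskill \cite{gkp}. With a
near-optimal decoder, the infidelity of the square grid qubit at infinite energy
is of order $e^{-\pi\eta/[2(1-\eta)]}$ \cite{zheng}, which is small but not
zero. Exact heralded transmission has been obtained by using two modes or two
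transmissions \cite{enk,cly}. Its general conditions have been studied for
systems of finite dimension \cite{kukulski}.

Here we decide when a single use of a single mode is enough. In a
\emph{one-pass scheme}, a first station holds $A_1$, $A_2$ and the cavity field.
The field is then damped for a time $t$ by a reservoir at zero temperature, so
that $\eta=e^{-\kappa t}$ with $0<\eta<1$. After that it belongs to a second
station, which holds $A_3$ and $A_4$. The stations share no initial
entanglement. They may use any auxiliary systems, any local operations with
countably many outcomes, and any finite number of classical messages in both
directions. The scheme is \emph{exact in dimension $d$} if some record of
outcomes, of positive probability, leaves $A_1$ and $A_4$ in a pure maximally
entangled state of Schmidt rank $d\ge2$. Writing $\n=a^\dagger a$, we prove two
results.

\medskip\noindent\textbf{(I)} \textit{Let $r\ge1$. An exact one-pass scheme in
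dimension $d$, whose field has finite $\langle r^{\n}\rangle$ before the damping,
exists if and only if}
\begin{equation}
\eta>r\,\frac{d-1}{d+1}. \label{threshold}
\end{equation}

\noindent The choice $r=1$ puts no restriction on the field. For qubits it gives
$\eta>1/3$, that is, $\kappa t<\ln3$.

\medskip\noindent\textbf{(II)} \textit{Let $0<b<1$ and}
\begin{equation}
\mu=\frac{\eta b}{1-\eta b},\qquad
\delta=\sum_{(k,l)\in\mathbb Z^2\setminus\{(0,0)\}}e^{-\pi\mu(k^2+l^2)/2d}.
\label{delta}
\end{equation}
\textit{If $\delta<1$, the grid states with envelope $b^{\n/2}$ give a one-pass
scheme in dimension $d$ in which every accepted record is exact, and whose success
probability is at least $(1-\delta)/(1+\delta)$.}

\medskip
For qubits, both results are achieved with the dispersive atom--field
interaction of Ref.~\cite{gc}. Only the initial field and the final measurement
of the field are changed. Section 2 constructs the field states. Section 3 turns
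them into swapping schemes and proves that (\ref{threshold}) is necessary.
Section 4 discusses the results and their feasibility.

\section{REALIZATION OF EXACT TRANSFER}

We first write down the condition that the field states must obey, and then
solve it in two ways.

\subsection{Damped cavity and the transfer condition}

The damping is the isometry $W$ from the field to the field $C$ and one reservoir
mode $E$, given on coherent states by
\begin{equation}
W\ket\alpha=\ket{\sqrt\eta\,\alpha}_C\,\ket{\sqrt{1-\eta}\,\alpha}_E .
\end{equation}
We look for normalizable field vectors $\ket{v_j}$ and $\ket{u_i}$, with
$i,j=0,\dots,d-1$, such that
\begin{equation}
{}_C\bra{u_i}W\ket{v_j}=\delta_{ij}\ket\chi_E,\qquad \ket\chi\ne0. \label{T}
\end{equation}
If the index $j$ is written into $\ket{v_j}$ and read with $\bra{u_i}$, it then
arrives intact and the reservoir is left in a state independent of it. In finite
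dimension this is the condition for probabilistic error correction
\cite{kukulski}.

To keep track of the probability we allow several readings, labelled by $m$:
\begin{equation}
\bra{u_i^m}W\ket{v_j}=\delta_{ij}\ket{\chi_m},\qquad
\sum_{m,i}\ket{u_i^m}\bra{u_i^m}\le1,\qquad \|V\|\le1, \label{Tm}
\end{equation}
where $V=\sum_j\ket{v_j}\bra j$. We put $p=\sum_m\|\chi_m\|^2$. After rescaling,
any solution of (\ref T) is a solution of (\ref{Tm}) with $p>0$.

We shall use Bargmann's representation \cite{bargmann}. For $r>0$, let $\F_r$ be
the Hilbert space of entire functions $g(z)=\sum g_nz^n$ with
\begin{equation}
\|g\|_r^2=\frac r\pi\int|g(z)|^2e^{-r|z|^2}d^2z=\sum_n|g_n|^2\frac{n!}{r^n}<\infty .
\end{equation}
Polynomials are dense in $\F_r$. The Cauchy--Schwarz inequality, applied to the
Taylor coefficients, gives
\begin{equation}
|g(z)|\le\|g\|_r\,e^{r|z|^2/2},\qquad \|gh\|_{r+s}\le\|g\|_r\|h\|_s. \label{basic}
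\end{equation}
To a ket $\ket v$ we associate the linear functional
$\ell(g)=\sum_ng_n\sqrt{n!}\,\langle n|v\rangle$. It is bounded on $\F_r$ exactly
when $\bra vr^{\n}\ket v<\infty$, and for $r\ge1$ every bounded functional on
$\F_r$ comes from a ket. The coherent state $\ket\lambda$ gives
$\ell(g)=e^{-|\lambda|^2/2}g(\lambda)$. To bras $\bra u$ of $C$ and $\bra\zeta$ of
$E$ we associate
\begin{equation}
u(z)=\sum_n\langle u|n\rangle\frac{(\sqrt\eta\,z)^n}{\sqrt{n!}},\qquad
h(z)=\sum_n\langle\zeta|n\rangle\frac{(\sqrt{1-\eta}\,z)^n}{\sqrt{n!}} .
\end{equation}
These are isometries onto $\F_\eta$ and $\F_{1-\eta}$. We have
$\bra u\bra\zeta W\ket v=\ell(uh)$ for coherent $\ket v$, and therefore for all
$\ket v$. Hence (\ref T) is equivalent to
\begin{equation}
\ell_j(u_ih)=\delta_{ij}\,c(h)\quad\mbox{for all }h\in\F_{1-\eta},\qquad c\ne0,
\label{B}
\end{equation}
where $c(h)=\langle\zeta|\chi\rangle$. In this representation the parity operator
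$\Pi=e^{i\pi\n}$ is the substitution $z\to-z$. Below, $C_0$ denotes positive
constants whose value may change from line to line.

\subsection{Cavity in a lattice superposition of coherent states}

Assume (\ref{threshold}). We can then choose $\nu$ with
\begin{equation}
\frac r{d+1}<\nu<\frac\eta{d-1}, \label{nu}
\end{equation}
and this implies $2\nu>r-\eta\ge1-\eta$. We use two functions with interlacing
zeros, an idea taken from Hedenmalm's construction of invariant subspaces of the
Bergman space \cite{hedenmalm}.

Let $L=\sqrt{\pi/\nu}$ and $\Lambda=L(\mathbb Z+i\mathbb Z)$. Let $\vartheta_1$
be the Jacobi theta function of nome $e^{-\pi}$. Its zeros are the points of
$\pi(\mathbb Z+i\mathbb Z)$, they are simple, and \cite{ww}
\[
\vartheta_1(x+\pi)=-\vartheta_1(x),\qquad
\vartheta_1(x+i\pi)=-e^{\pi-2ix}\vartheta_1(x).
\]
Thus $\sigma(z)=e^{\nu z^2/2}\vartheta_1(\pi z/L)$ vanishes exactly on $\Lambda$,
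and $|\sigma(z)|e^{-\nu|z|^2/2}$ is $\Lambda$-periodic. With $z_0=L(1+i)/4$ we
define
\begin{equation}
T(z)=e^{\nu\bar z_0z}\sigma(z-z_0),\qquad S(z)=T(-z).
\end{equation}
Their zeros form the disjoint sets $z_0+\Lambda$ and $-z_0+\Lambda$. The
functions $|S|e^{-\nu|z|^2/2}$ and $|T|e^{-\nu|z|^2/2}$ are again periodic, so
\begin{equation}
C_0^{-1}e^{\nu|z|^2/2}\le|S(z)|,\ |T(z)|\le C_0\,e^{\nu|z|^2/2}. \label{growth}
\end{equation}
The upper bound holds everywhere. The lower bound holds at distance at least
$L/8$ from all the zeros. In particular, it holds on the circles of radius $L/8$
around the zeros and on the boundaries of the squares $[-kL,kL]^2$,
$k=1,2,\dots$.

Now we take
\begin{equation}
u_i=S^{\,i}\,T^{\,d-1-i},\qquad
\ell_j(g)=\sum_{S(\lambda)=0}\ \Res_{z=\lambda}\frac{g}{S^{\,j+1}T^{\,d-j}} .
\label{solution}
\end{equation}
Since $(d-1)\nu<\eta$, the functions $u_i$ belong to $\F_\eta$. Each residue is
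an integral over a circle of radius $L/8$, on which the integrand is at most
$C_0\|g\|_re^{[r-(d+1)\nu]|z|^2/2}$. By (\ref{nu}) the sum converges and $\ell_j$
is bounded on $\F_r$. It therefore defines a ket $\ket{v_j}$ with
$\bra{v_j}r^{\n}\ket{v_j}<\infty$.

For $h\in\F_{1-\eta}$ we obtain
\begin{equation}
\ell_j(u_ih)=\sum_{S(\lambda)=0}\ \Res_{z=\lambda}\ h\,S^{\,i-j-1}\,T^{\,j-i-1}.
\end{equation}
If $i>j$, there is no pole at the zeros of $S$ and the sum vanishes. If $i<j$,
there is no pole at the zeros of $T$, so the sum contains all the residues of the
function. On the large squares this function is at most
$C_0e^{[(1-\eta)/2-\nu]|z|^2}$. Since $2\nu>1-\eta$, the contour integrals tend to
zero and the sum vanishes again. If $i=j$, the sum is
\begin{equation}
c(h)=\sum_{S(\lambda)=0}\frac{h(\lambda)}{S'(\lambda)T(\lambda)},
\end{equation}
which does not depend on $i$.

It remains to see that $c\ne0$. Fix $s$ with $\nu<s<2\nu$. By the estimate on the
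circles, $c$ is bounded on $\F_s$. If $S(\lambda_0)=0$, the function
$S(z)/(z-\lambda_0)$ lies in $\F_s$, and $c$ takes on it the value
$1/T(\lambda_0)\ne0$. By density, $c$ is nonzero on some polynomial. Therefore
(\ref B) holds.

For $d=2$ the solution has a simple form:
\begin{equation}
\ket{v_0}=\sum_{\lambda\in-z_0+\Lambda}
\frac{e^{|\lambda|^2/2}}{S'(\lambda)T(\lambda)^2}\,\ket\lambda,
\qquad \ket{v_1}=\Pi\ket{v_0}. \label{qubit}
\end{equation}
The coefficients have modulus proportional to $e^{-(3\nu-1)|\lambda|^2/2}$. To
check the second equality, change $z$ into $-z$ in $\ell_0(g(-z))$. This gives
minus the sum of the residues of $g/(S^2T)$ at the zeros of $T$. As $3\nu>1$, all
the residues of $g/(S^2T)$ add up to zero, so the result is $\ell_1(g)$.

Thus (\ref T) has a solution in the whole range (\ref{threshold}). This
construction says only that $p>0$. The next one gives $p$ close to one when the
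damping is weak.

\subsection{Cavity in a grid state}

Let $\hat x=(a+a^\dagger)/\sqrt2$, let $\hat p$ be the conjugate quadrature, and
put $\xi=\sqrt{2\pi/d}$. Consider the grid states \cite{gkp}
\begin{equation}
\ket{v_j}=b^{\n/2}\ket{\theta_j},\qquad
\ket{\theta_j}=\sum_{k\in\mathbb Z}\ket{\hat x=(j+\tfrac12+kd)\xi}.
\end{equation}
Because of the shift by $\xi/2$, we again have $\ket{v_1}=\Pi\ket{v_0}$ when
$d=2$. We need to know what the reservoir receives, namely
${\cal E}(\rho)=\Tr_CW\rho W^\dagger$. The expansion that follows is equivalent to
the error-correction matrix computed in Refs.~\cite{albert,zheng}. Our additional
step is to use it as an operator inequality.

With $X=e^{-i\xi\hat p}$ and $Z=e^{i\xi(\hat x-\xi/2)}$, Poisson summation gives
\begin{equation}
\ket{\theta_i}\bra{\theta_j}=\frac1{d\xi}\sum_{k\equiv i-j\ ({\rm mod}\ d)}\
\sum_{l\in\mathbb Z}e^{-2\pi\sqrt{-1}\,lj/d}X^kZ^l \label{poisson}
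\end{equation}
between Schwartz functions. Up to a phase, $X^kZ^l$ is the displacement operator
$D(\lambda)$ with $|\lambda|^2=\pi(k^2+l^2)/d$. After multiplication by
$b^{\n/2}$ on both sides, the series converges in trace norm. Indeed,
\[
\|b^{\n/2}D(\lambda)b^{\n/2}\|_1\le\Tr b^{\n/2}\,
\big(\Tr[b^{\n/2}D(\lambda)b^{\n/2}D(\lambda)^\dagger]\big)^{1/2},
\]
and the last trace, an overlap of two displaced thermal operators, decays as a
Gaussian in $\lambda$.

Antinormal ordering gives
\begin{equation}
D(\lambda)=e^{|\lambda|^2/2}\int\frac{d^2\alpha}\pi\,
e^{\lambda\bar\alpha-\bar\lambda\alpha}\ket\alpha\bra\alpha. \label{anti}
\end{equation}
Put $\tau=1-\eta b$ and $y=(1-\eta)b/\tau<1$. From
$b^{\n/2}\ket\alpha=e^{-(1-b)|\alpha|^2/2}\ket{\sqrt b\,\alpha}$ and
$(1-y)\tau=1-b$ we get
\[
{\cal E}\big(b^{\n/2}\ket\alpha\bra\alpha b^{\n/2}\big)
=y^{\n/2}\ket{\sqrt\tau\,\alpha}\bra{\sqrt\tau\,\alpha}y^{\n/2}.
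\]
We insert this in (\ref{anti}), change the variable to $\sqrt\tau\,\alpha$, and use
(\ref{anti}) once more. The result is
\begin{equation}
{\cal E}\big(b^{\n/2}D(\lambda)b^{\n/2}\big)
=\tau^{-1}e^{-\mu|\lambda|^2/2}\,y^{\n/2}D(\lambda/\sqrt\tau)\,y^{\n/2},
\end{equation}
with $\mu$ as in (\ref{delta}).

Now let $G=\sum_{i,j}\ket i\bra j\otimes{\cal E}(\ket{v_i}\bra{v_j})$ and
$\Omega=y^{\n}/(d\xi\tau)$. For fixed $k$ and $l$, the sum over $i$ and $j$ of the
coefficients in (\ref{poisson}) times $\ket i\bra j$ is a unitary matrix, and it is
the identity for $k=l=0$. Hence
\begin{equation}
G=(1\otimes\Omega^{1/2})\Big[1+\sum_{(k,l)\ne(0,0)}e^{-\pi\mu(k^2+l^2)/2d}\,Y_{kl}\Big]
(1\otimes\Omega^{1/2}),
\end{equation}
where the $Y_{kl}$ are unitary. The sum has norm at most $\delta$. It is
self-adjoint, because $G$ is self-adjoint and $\Omega^{1/2}$ has dense range.
Consequently
\begin{equation}
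(1-\delta)\,1\otimes\Omega\ \le\ G\ \le\ (1+\delta)\,1\otimes\Omega. \label{order}
\end{equation}

The left inequality says that a part of the state of the reservoir does not
depend on the stored index. We show that a measurement of the field can select
this part. Write $(1-\delta)\Omega=\sum_m\ket{\chi_m}\bra{\chi_m}$, and define two
bounded operators by
\[
M:\ \bra u\mapsto\sum_j\ket j\otimes\bra uW\ket{v_j},\qquad
M':\ \ket{i,m}\mapsto\ket i\otimes\ket{\chi_m},
\]
where the $\ket{i,m}$ form an orthonormal basis of an auxiliary space. Then
$MM^\dagger=G$ and $M'M'^\dagger=(1-\delta)1\otimes\Omega$. Douglas' lemma
\cite{douglas} states that $M'M'^\dagger\le MM^\dagger$ implies $M'=MR$ for some
$R$ with $\|R\|\le1$. The bras $\bra{u_i^m}=R\ket{i,m}$ then obey the first two
conditions in (\ref{Tm}).

Finally, $\Tr_EG$ is the transpose of $V^\dagger V$. The right inequality in
(\ref{order}) therefore gives $\|V\|^2\le(1+\delta)\Tr\Omega$. Dividing the $v_j$
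and the $\chi_m$ by $\|V\|$, we arrive at a solution of (\ref{Tm}) with
\begin{equation}
p\ge\frac{1-\delta}{1+\delta}. \label{pbound}
\end{equation}

\section{ENTANGLEMENT SWAPPING AND BELL STATE DETECTION}

For qubits with levels $\ket f$ and $\ket g$ we write
$\ket{\Phi^\pm}=(\ket{ff}\pm\ket{gg})/\sqrt2$ and
$\ket{\Psi^\pm}=(\ket{fg}\pm\ket{gf})/\sqrt2$. Two singlets can be expanded as
\begin{align}
\ket{\Psi^-}_{12}\ket{\Psi^-}_{34}=\tfrac12\big(
&\ket{\Psi^+}_{14}\ket{\Psi^+}_{23}-\ket{\Psi^-}_{14}\ket{\Psi^-}_{23}\nonumber\\
&-\ket{\Phi^+}_{14}\ket{\Phi^+}_{23}+\ket{\Phi^-}_{14}\ket{\Phi^-}_{23}\big).
\label{swap}
\end{align}
An exact detection of a Bell state of $A_2$ and $A_3$ thus leaves $A_1$ and $A_4$
in the Bell state with the same label.

\subsection{Bell state detection -- cascade atomic system}

As in Ref.~\cite{gc}, a cascade atom that crosses the cavity with dispersive
phase $\pi$ applies
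\begin{equation}
U=\ket g\bra g+\Pi\,\ket f\bra f .
\end{equation}
Take either of the solutions of (\ref{Tm}) found above for $d=2$, so that
$\ket{v_1}=\Pi\ket{v_0}$. Prepare the cavity in $\ket{v_0}/\|v_0\|$. Send $A_2$
through it, let the field decay, and send $A_3$. Label $g$ by $0$ and $f$ by $1$.
If $A_2$ is in level $j$ and $A_3$ in level $i$, the field and the reservoir end
in $\Pi^iW\ket{v_j}/\|v_0\|$.

For $\epsilon=\pm1$ define
\begin{equation}
\ket{\phi_{m,\epsilon}}=\tfrac12\big(\ket{u_0^m}+\epsilon\,\Pi\ket{u_1^m}\big).
\end{equation}
We measure the field, accepting the outcomes with effects
$\ket{\phi_{m,\epsilon}}\bra{\phi_{m,\epsilon}}$ and
$\Pi\ket{\phi_{m,\epsilon}}\bra{\phi_{m,\epsilon}}\Pi$. With
$B=\sum_{m,i}\ket{u_i^m}\bra{u_i^m}$, these effects add up to
$(B+\Pi B\Pi)/2\le1$. They can therefore be completed to a measurement by one
failure outcome.

Let $\Pi_E$ be the parity of the reservoir mode, so that $W\Pi=\Pi\,\Pi_EW$. From
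(\ref{Tm}) we obtain
\begin{equation}
\bra{\phi_{m,\epsilon}}W\ket{v_0}=\tfrac12(1+\epsilon\Pi_E)\ket{\chi_m}
\equiv\ket{\chi_{m,\epsilon}},\qquad
\bra{\phi_{m,\epsilon}}W\ket{v_1}=0 .
\end{equation}
Flipping both $i$ and $j$ multiplies $\bra{\phi_{m,\epsilon}}\Pi^iW\ket{v_j}$ by
$\Pi_E$, and $\Pi_E\ket{\chi_{m,\epsilon}}=\epsilon\ket{\chi_{m,\epsilon}}$. Hence
the reservoir factors out in the vector $\ket{\chi_{m,\epsilon}}/\|v_0\|$, and
atoms $A_2$ and $A_3$ undergo
\begin{align}
\ket{gg}\bra{gg}+\epsilon\ket{ff}\bra{ff}&\qquad\mbox{for the outcome }\phi_{m,\epsilon},
\nonumber\\
\ket{gf}\bra{gf}+\epsilon\ket{fg}\bra{fg}&\qquad\mbox{for the outcome }\Pi\phi_{m,\epsilon}.
\end{align}
These are parity projections followed by a known phase. Since
$\sum_\epsilon\|\chi_{m,\epsilon}\|^2=\|\chi_m\|^2$, the probability of acceptance
is $p/\|v_0\|^2\ge p$ for every state of the atoms.

Lastly, a Ramsey rotation and a level detection measure each atom $A_k$, $k=2,3$,
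in the basis $(\ket f+\epsilon_k\ket g)/\sqrt2$, $\epsilon_k=\pm1$. By
(\ref{swap}), the accepted records give the following states:
\begin{align}
(\mbox{outcome }\phi_{m,\epsilon})(\epsilon\epsilon_2\epsilon_3=+1)
&\Longrightarrow\ket{\Phi^+}_{14}\nonumber\\
(\mbox{outcome }\phi_{m,\epsilon})(\epsilon\epsilon_2\epsilon_3=-1)
&\Longrightarrow\ket{\Phi^-}_{14}\nonumber\\
(\mbox{outcome }\Pi\phi_{m,\epsilon})(\epsilon\epsilon_2\epsilon_3=+1)
&\Longrightarrow\ket{\Psi^+}_{14}\nonumber\\
(\mbox{outcome }\Pi\phi_{m,\epsilon})(\epsilon\epsilon_2\epsilon_3=-1)
&\Longrightarrow\ket{\Psi^-}_{14}
\end{align}
The same measurement identifies all four Bell states, and photon losses of every
order have been included.

\subsection{Bell state detection -- atoms with $d$ levels}

Now let both pairs be maximally entangled in dimension $d$, and take a solution of
(\ref{Tm}). The first station writes the state of $A_2$ into the field with the
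contraction $V$. If this operation fails, it leaves the field in the vacuum and
rejects the run. The second station reads the field into an auxiliary $d$-level
system with the operators $B_m=\sum_i\ket i\bra{u_i^m}$, which obey
$\sum_mB_m^\dagger B_m\le1$. We have
\begin{equation}
B_mWV=1\otimes\ket{\chi_m}.
\end{equation}
With total probability $p$, the auxiliary system thus takes the place of $A_2$
exactly. A local Bell measurement on it and $A_3$ completes the swapping.

Together with section 2.2, this proves that (\ref{threshold}) is sufficient in
(I). Together with (\ref{pbound}), it proves (II).

\subsection{Bell state detection -- arbitrary atoms and cavity in an arbitrary state}

It remains to show that no scheme is exact when (\ref{threshold}) fails. Suppose
that an exact scheme exists, and fix an exact record. Decompose all mixed states
into pure ones, and resolve every discarded system of the stations in a basis. The
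final state becomes a sum of terms. Each term comes from a product operator
$O_1\otimes O_2$, with bounded factors, acting on a vector $W\ket\Psi\ket\Xi$. Here
$\ket\Psi$ is a state of the first station and the field, and $\ket\Xi$ is a state
of the second station.

A sum of positive operators has rank one only if every term is proportional to
it. For some nonzero term, and in suitable bases of $A_1$ and $A_4$, we therefore
have
\[
(O_1\otimes O_2)W\ket\Psi\ket\Xi=\sum_j\ket j_1\ket j_4\otimes\ket\chi_E,
\qquad\ket\chi\ne0 .
\]
Then $\ket{v_j}=\bra jO_1\ket\Psi$ and $\bra{u_i}=\bra iO_2\ket\Xi$ obey (\ref T).
If the field has finite $\langle r^{\n}\rangle$, so do $\ket\Psi$ and the
$\ket{v_j}$. Hence the $\ell_j$ are bounded on $\F_r$.

Put $s=r-\eta>0$. Equation (\ref B) holds for polynomials $h$. By (\ref{basic}) it
extends to all $h\in\F_s$, with $c(h)=\ell_0(u_0h)$. The failure of
(\ref{threshold}) means that
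\begin{equation}
(d-1)s\ge2\eta. \label{below}
\end{equation}
We shall deduce that $c$ vanishes on all polynomials, which contradicts
$\ket\chi\ne0$.

\medskip\noindent\textit{Difference quotients.} For $w\in\mathbb C$ let
\[
(Q_wg)(z)=\frac{g(z)-g(w)}{z-w}.
\]
On $\F_r$ we have $\|Q_0^k\|^2=r^k/k!$ and $Q_w=\sum_{k\ge0}w^kQ_0^{k+1}$. Thus
$Q_w$ is bounded and is an entire function of $w$. The same is true on $\F_s$.

The translation $g(z)\mapsto g(z+w)e^{-r\bar wz-r|w|^2/2}$ is unitary on $\F_r$.
For a function vanishing at $w$, it turns division by $z-w$ into division by $z$.
Hence $\|Q_wg\|_r\le\sqrt r\,\|g\|_r$ whenever $g(w)=0$.

Let $e_w(z)=e^{r\bar w(z-w)}$, which is the reproducing kernel at $w$ scaled so
that $e_w(w)=1$. Then $P_wg=g-g(w)e_w$ is the orthogonal projection on the
functions vanishing at $w$. We conclude that, for all $g\in\F_r$ and all $w$,
\begin{equation}
Q_wg=Q_wP_wg+g(w)\,Q_we_w,\qquad\|Q_wP_wg\|_r\le\sqrt r\,\|g\|_r. \label{split}
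\end{equation}

Define the column vector $u(w)$ with entries $u_i(w)$, and the $d\times d$ matrix
\[
N_{ij}(w)=\ell_j(Q_wu_i).
\]
Both are entire. For $h\in\F_s$, apply $\ell_j$ to the identity
$Q_w(u_ih)=u_i\,Q_wh+h(w)\,Q_wu_i$. Using (\ref{split}) on the left and (\ref B) on
the right, we get
\begin{equation}
h(w)N(w)+c(Q_wh)\,1=M_h(w)+h(w)\,u(w)\beta(w)^T. \label{key}
\end{equation}
Here $\beta_j(w)=\ell_j(Q_we_w)$ and $(M_h)_{ij}=\ell_j(Q_wP_w(u_ih))$. By
(\ref{basic}) and (\ref{split}),
\begin{equation}
\|M_h(w)\|\le C_0\|h\|_s, \label{Mbound}
\end{equation}
with $C_0$ independent of $h$ and $w$.

\medskip\noindent\textit{A determinant that must vanish.} Consider the entire
function
\begin{equation}
K(w)=\det\big[\,u,\ Nu,\ \dots,\ N^{d-1}u\,\big].
\end{equation}
This is the controllability determinant of linear systems theory \cite{kalman}.
Adding to $N$ a multiple of the identity, or a matrix $u\beta^T$, changes $N^ku$
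only by a combination of $u,\dots,N^{k-1}u$. It therefore leaves $K$ unchanged. By
(\ref{key}), we may replace $N$ in $K$ by $M_h(w)/h(w)$ for any $h$ with
$h(w)\ne0$.

At a given $w$ choose $h(z)=e^{s\bar wz-s|w|^2/2}$. Then $\|h\|_s=1$ and
$h(w)=e^{s|w|^2/2}$. Hadamard's inequality, (\ref{Mbound}) and (\ref{below}) give
\begin{equation}
|K(w)|\le C_0\|u(w)\|^de^{-d(d-1)s|w|^2/4}
\le C_0\big(\|u(w)\|e^{-\eta|w|^2/2}\big)^d .
\end{equation}
For every $g\in\F_\eta$ we have $|g(w)|e^{-\eta|w|^2/2}\to0$ as $|w|\to\infty$.
This is clear for polynomials and follows in general from (\ref{basic}) and
density. Thus $K$ tends to zero at infinity, and $K\equiv0$ by Liouville's theorem.

\medskip\noindent\textit{Vanishing of $c$.} If $u\equiv0$, then $c=0$ at once.
Otherwise let ${\cal K}(w)$ be the span of the vectors $N(w)^ku(w)$, $k\ge0$, and
let $q$ be its largest dimension as $w$ varies. Since $K\equiv0$, we have
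$1\le q<d$. Some $q\times q$ minor of $[u,\dots,N^{q-1}u]$ is a nonzero entire
function. Outside its discrete set of zeros, these $q$ vectors form a basis of
${\cal K}(w)$, and
\[
N^qu=\sum_{k<q}\alpha_k(w)N^ku .
\]
The $\alpha_k$ are meromorphic by Cramer's rule. The trace of $N$ on ${\cal K}$ is
$\alpha_{q-1}$. Hence the mean eigenvalue of $N$ on the quotient
$\mathbb C^d/{\cal K}(w)$ is the meromorphic function
\[
m(w)=\frac{\Tr N(w)-\alpha_{q-1}(w)}{d-q}.
\]

The matrix $u\beta^T$ maps $\mathbb C^d$ into ${\cal K}$. By (\ref{key}), $M_h$
therefore preserves ${\cal K}$ and acts on the quotient as $h(w)N+c(Q_wh)$. Its
eigenvalues there are bounded by $\|M_h\|$, so
\begin{equation}
|h(w)m(w)+c(Q_wh)|\le C_0\|h\|_s
\end{equation}
outside a discrete set. With $h=1$ we find that $m$ is bounded. It then has no
poles and is constant. With $h=z^{n+1}$ we find that the polynomial
\[
m\,w^{n+1}+\sum_{k=0}^nc(z^k)\,w^{n-k}
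\]
is bounded, so $c(z^k)=0$ for all $k<n$. Since $n$ is arbitrary, $c$ vanishes on
all polynomials. This is the contradiction we were seeking, and the proof of (I) is
complete, including the case of equality in (\ref{below}).

\section{CONCLUSION}

One passage of each atom through a damped cavity suffices for exact entanglement
swapping precisely when $\eta>(d-1)/(d+1)$. For qubits the threshold $1/3$ lies
below the value $1/2$ at which the quantum capacity of the damping vanishes
\cite{wolf}. There is no conflict, because our schemes are heralded. The condition
can also be written $d<(1+\eta)/(1-\eta)$, the same ratio that appears in the bound
of Takeoka, Guha and Wilde \cite{tgw}. Below the threshold the fidelity can still
approach one as the success probability goes to zero \cite{azuma}, but it cannot
reach one.

Result (I) also shows why the usual field states are not exact. A field built from
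finitely many Fock or coherent states has finite $\langle r^{\n}\rangle$ for every
$r$, and so it fails for every $\eta<1$. This covers the four schemes of
Ref.~\cite{gc} as well as cat and binomial codes, however they are decoded.

For weak damping and $d=2$, result (II) bounds the probability of failure by
$2\delta\simeq8e^{-\pi\mu/4}$. As $b\to1$ the exponent tends to
$\pi\eta/[4(1-\eta)]$, which is half the exponent of the infidelity in
Ref.~\cite{zheng}. This is what our scheme pays for removing the error altogether.
We have not determined the best possible success probability.

We close with the orders of magnitude involved. Take a delay of $10^{-4}$~s and a
cavity damping time of $10$~ms, as in Ref.~\cite{gc}, so that $\kappa t=10^{-2}$. A
coherent field with $|\alpha|^2=4$ then produces a phase error with probability
$(1-e^{-2(1-\eta)|\alpha|^2})/2$, close to $4\%$. A grid state with $b=20/21$
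contains about $b/(1-b)=20$ photons \cite{zheng} and gives $\mu\simeq16.5$. The
scheme of section 3.1 then fails with probability below $2\times10^{-5}$, and
otherwise delivers a perfect Bell state.

These figures account only for damping between the two passages, at zero
temperature and with known $\eta$. The preparation, the passages and the
measurements are taken to be ideal, and we have not given a finite pulse sequence
for the field states or for their detection. Grid states have been prepared in
microwave cavities with dispersive couplings and coherent injections
\cite{campagne}, and the same means give universal control of the field
\cite{eickbusch}. In such an experiment the remaining error would come from these
operations, and none from the photons lost between the two atoms.

\end{document}
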